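# Khovanov algebras for quantum, modular and connected orthosymplectic supergroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ehrig and Stroppel described the blocks of finite-dimensional $\mathrm{OSp}(r|2n)$-modules over $\mathbb C$ by a subquotient of a Khovanov algebra of type D. We show that the same algebra describes the blocks of the quantum supergroup, for every $q$ which is not a root of unity and over every algebraically closed field of characteristic $\ne2$. For the supergroup in characteristic $p$ the isomorphism persists for all diagrams supported below $p/2$, and this bound cannot be raised. There is an analogue at roots of unity of odd order. We also describe the blocks of $\mathrm{SOSp}(r|2n)$ and of $U_q(\mathfrak{osp}(r|2n))$.

## I. Introduction

Let $\Bbbk$ be an algebraically closed field of characteristic $\neq 2$, and let $q\in\Bbbk^\times$ not be a root of unity of even order. Fix $m,n\ge1$ and $r\in\{2m,2m+1\}$, and put $\delta=r-2n$. We study the category $\mathcal F$ of finite-dimensional modules for $\mathrm{OSp}(r|2n)$ if $q=1$, and for its quantum analogue if $q\ne1$. We write $\mathcal F'$ for the version for the connected supergroup, and $V$ for the natural module.

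Let $e$ be the order of $q$ if $q\ne1$, and the characteristic of $\Bbbk$ if $q=1$. We put $e=\infty$ for infinite order, respectively characteristic zero. By the *classical case* we mean $\Bbbk=\mathbb C$, $q=1$.

### The main results

A *vertex* is a non-negative element of $\delta/2+\mathbb Z$. In the classical case a block of atypicality $k$ has a *core*, an arrangement of $n-k$ crosses and $m-k$ noughts on the vertices. The other vertices are *free*. The vertex $0$ never carries a cross, and is marked $\Diamond$ if it is free. A core with $\Diamond$ gives one block. Any other core gives two blocks, distinguished by a parity.

The indecomposable projectives $P(\lambda)$ of a block are labelled by dotted cup diagrams with $k$ cups on the free vertices. Let $A_k$ be the type D Khovanov algebra on these diagrams modulo its nuclear ideal (Section 2). The main theorem of [ES1], whose proof was completed in [ES2], identifies $A_k$ with the endomorphism algebra of a minimal projective generator. We extend it in three directions.

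**Theorem A.** *Let $e=\infty$. Then $\mathcal F$ has enough projectives, and its blocks and indecomposable projectives are labelled as in the classical case. For each block of atypicality $k$ there is an isomorphism of $\Bbbk$-algebras*
$$\bigoplus_{\lambda,\mu}\operatorname{Hom}_{\mathcal F}(P(\lambda),P(\mu))\cong A_k .$$
*The modules $P(\lambda)$ and their simple heads have the same characters as in the classical case.*

In particular the dimension formula of [ES1] holds in all these cases, and a block depends only on $\Bbbk$ and $k$.

**Theorem B.** *Let $e$ be arbitrary. Fix a classical block whose core lies on vertices $<e/2$, and consider those of its diagrams $\lambda$ whose cups and dotted rays also lie on vertices $<e/2$.*

1. *There are pairwise non-isomorphic indecomposable summands $P(\lambda)$ of tensor powers of $V$ with the classical characters. They are simple if $k=0$.*
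2. *The algebra $\bigoplus_{\lambda,\mu}\operatorname{Hom}_{\mathcal F}(P(\lambda),P(\mu))$ is the corresponding idempotent truncation of $A_k$.*
3. *Let $q=1$ and $e=p<\infty$. Then the $P(\lambda)$ are projective and injective in the truncated category $\mathcal F^T$ of Section 5. If $p>r+2n-2$, then (1) becomes false as soon as the first vertex $>p/2$ is admitted.*

The algebra $A_k$ has an involution $\tau$ which changes the dots on the first arc and on the first ray.

**Theorem C.** *Let $e=\infty$. The part of $\mathcal F'$ with a given core of atypicality $k$ is equivalent to the category of finite-dimensional modules over $A_k\rtimes\langle\tau\rangle$ if the core has a $\Diamond$, and over $A_k$ otherwise.*

**Corollary D.** *If $e=\infty$, every morphism in $\mathcal F$ between tensor powers of $V$ is a linear combination of tangles.*

For finite $e$ we say nothing about diagrams outside the range of Theorem B, and we make no claim of projectivity at roots of unity.

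### The idea of the proof

We deform the loop parameter of the Kauffman category until the category becomes semisimple. A morphism between the lifts of $P(\lambda)$ and $P(\mu)$ is then a function on the common orientations of $\lambda$ and $\mu$, and composition is pointwise. We determine exactly which functions occur. Their pointwise product degenerates to the surgery rule, signs included. Beyond general facts, the supergroup enters only through its central characters and one typical module.

### Earlier work

- The classical case of Theorem A is [ES1], [ES2, Theorem 10.5]; see also [HNS], and [BS] for $\mathrm{GL}(m|n)$. We do not use it, except that it identifies the highest weights belonging to our labels.
- For formal $q$ over $\mathbb C$, Geer's theorem [Ge] compares the quantum and classical categories. Lehrer, Zhang and Zhang [LZZ] used it to carry the first fundamental theorem [LZ] over to $\mathbb C(q)$. This method does not apply to algebraic $q$ or in positive characteristic.
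- It is remarked in [HNS] that no description by Khovanov algebras is available for $\mathrm{SOSp}(r|2n)$. The case $\mathrm{SOSp}(2|2)$ of Theorem C is an example in [ES1].
- Deforming $\delta$ follows [CH]. Extracting graded structures from seminormal forms follows [HM], [Li], and our seminormal form is a version of [Na], [LR]. The relation $x^2=t^2$ is Lee's deformation [Le]. The use of orders of vanishing of dimensions comes from [HW]. Mills [Mi] relates type D arc algebras to Hecke categories.

## II. A first example: $\mathrm{OSp}(3|2)$

The principal block has empty core and $k=1$. Its diagrams are $\lambda_j$ for $j\ge1$, with an undotted cup on the free vertices $j,j+1$, and $\lambda_0$, with a dotted cup on $1,2$ and a dotted ray. The algebra $A_1$ is the zigzag algebra of type $\mathrm D_\infty$. In characteristic $p\geq7$ there are $N=(p-1)/2$ vertices below $p/2$, and Theorem B gives the zigzag algebra of type $\mathrm D_N$.

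To see the mechanism, let $x_j$ be the function with value $t$ if vertex $j$ is labelled $\wedge$, and $-t$ if it is labelled $\vee$. The diagrams $\lambda_1,\lambda_2$ have one common orientation. The generating morphisms between their lifts take the values $-2t$ and $1$ there. Their product, extended by zero to both orientations of $\lambda_1$, is $-(x_2+t)$. At $t=0$ this is the value $-X_2$ prescribed by surgery.

## 1. The supergroup and its finite-dimensional representations

### 1.1. Conventions

The weight lattice has basis $\varepsilon_1,\dots,\varepsilon_m$ (even, of square length $1$) and $\delta_1,\dots,\delta_n$ (odd, of square length $-1$). Weight spaces have the parity of their weight. We use the positive system given by $\delta_1>\dots>\delta_n>\varepsilon_1>\dots>\varepsilon_m$. The coordinates of $\mu+\rho$ are
$$a_i=\mu_{\varepsilon_i}+r/2-i,\qquad b_j=\mu_{\delta_j}+1-j-\delta/2 .$$

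For $q=1$, the categories $\mathcal F'$ and $\mathcal F$ consist of modules over the group schemes $\mathrm{SOSp}(r|2n)$ and $\mathrm{OSp}(r|2n)=\mathrm{SOSp}(r|2n)\rtimes\langle\sigma\rangle$.

For $q\ne1$, they consist of weight-graded modules over $U=U_q(\mathfrak{osp}(r|2n))$ and $U\rtimes\langle\sigma\rangle$. Here $U^\pm$ are the free algebras modulo the radical of the Drinfeld pairing [Ya], [He]; no divided powers are adjoined.

For odd $r$ the involution $\sigma$ is central and acts by $-1$ on $V$. For even $r$ it induces the diagram automorphism $\varepsilon_m\mapsto-\varepsilon_m$. Let $\mathrm{sgn}$ be the non-trivial character of $\langle\sigma\rangle$.

We use the following standard facts.

**(F1)** Modules with weights bounded above are braided, and the twist acts on a highest weight module by $q^{(\mu,\mu+2\rho)}$. The braiding, evaluation and coevaluation of $V$ commute with $\sigma$ and satisfy the Kauffman relations with twist $q^{\delta-1}$. Their matrices have entries in $\mathbb Z[\frac12,q^{\pm1/2}]$, and at $q=1$ they are the flip and the bilinear form [Ya], [HT], [LZZ].

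**(F2)** Let $q\neq1$, and let $\beta=2\delta_j$ for even $r$, $\beta=\delta_j$ for odd $r$. There are $E_\beta,F_\beta\in U$ of weights $\pm\beta$ whose supercommutator acts in weight $\mu$ by $q^{(\beta,\mu)}-q^{-(\beta,\mu)}$. They come from the Lusztig isomorphisms [He].

**(F3)** Let $q=1$. The odd reflection at an isotropic simple root $\alpha$ replaces the highest weight $\mu$ of a simple module by $\mu-\alpha$ if $(\mu+\rho,\alpha)\ne0$ in $\Bbbk$, and fixes it otherwise [ShW].

**Lemma 1.1.** *Let $\mu$ be the highest weight of a simple module in $\mathcal F'$. If $q=1$ or $e=\infty$, then $\mu$ is dominant for $\mathfrak{so}(r)\oplus\mathfrak{sp}(2n)$. In the remaining case, $\mu_{\delta_j}\ge0$ provided the $\delta_j$-coordinates of all weights of the module have absolute value $<e$.*

*Proof.* For $q=1$ restrict to the even subgroup. Let $q\neq1$ and $\mu_{\delta_j}<0$, and apply powers of $F_\beta$ to the highest weight vector. By the rank one commutation formula, the string can end after $a$ steps only in the following cases:

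- $\beta=2\delta_j$ and $a\equiv-1$ or $\mu_{\delta_j}$ modulo $e$;
- $\beta=\delta_j$ and $a\equiv-1$ or $2\mu_{\delta_j}$ modulo $2e$.

If $e=\infty$ it never ends. Otherwise it reaches the coordinate $-\mu_{\delta_j}-2e<-e$. Both are excluded. For $e=\infty$ the even simple roots give the other dominance conditions. ∎

### 1.2. Translation functors and central characters

Write $[x]$ for quantum numbers. Let $J$ be the inverse of $q^{\delta-1}$ times the double braiding on $M\otimes V$, and put $y=(J-1)/(q-q^{-1})$. For $q=1$ this means $y=-\Omega-(\delta-1)/2$, with $\Omega$ the Casimir tensor.

For a *letter* $i\in(\delta+1)/2+\mathbb Z$, let $\theta_iM$ be the generalized eigenspace of $y$ for the eigenvalue $q^i[i]$. The functors $\theta_i$ and $\theta_{-i}$ are biadjoint.

We use divisors on $(\delta/2+\mathbb Z)/e\mathbb Z$, where $\infty\mathbb Z=0$. Put $(\!(s)\!)=(s)+(-s)$ and
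$$\chi(\mu)=\sum_j(\!(b_j)\!)-\sum_i(\!(a_i)\!),\qquad \alpha_i=(\!(i+\tfrac12)\!)-(\!(i-\tfrac12)\!).$$

**Lemma 1.2.** *We have $\mathcal F=\bigoplus_\chi\mathcal F_\chi$, where the composition factors in $\mathcal F_\chi$ have highest weights with $\chi(\mu)=\chi$. Moreover $\theta_i\mathcal F_\chi\subset\mathcal F_{\chi+\alpha_i}$.*

*Proof.* We use the bubble slide relation [Na], [BB], [SW]. The partial traces of the powers of $y$ form an invertible series $O(u)$ of natural endomorphisms with
$$O_{M\otimes V}(u)=(O_M(u)\otimes1)\,\phi(u,y).$$
At the eigenvalue with letter $i$, the function $\phi$ is rational, equals $1$ at infinity, and has divisor $\partial\alpha_i$. Here $\partial(s)=(s-\frac12)-(s+\frac12)$, and $(s)$ is the point $u=q^{2s}$, or $u=s$ if $q=1$.

The tensor product of a Verma module $M(\mu)$ with $V$ is filtered by the $M(\mu+\eta)$, for $\eta$ a weight of $V$. By (F1), or by the Casimir element if $q=1$, the letter of this subquotient is $\frac12\pm b_j$ for $\eta=\pm\delta_j$, is $-\frac12\mp a_l$ for $\eta=\pm\varepsilon_l$, and is $0$ for $\eta=0$. In each case $\chi(\mu+\eta)=\chi(\mu)+\alpha_i$, where $i$ is the letter.

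By induction from $\mu=0$, the scalar $O_{M(\mu)}/O_{\mathbf 1}$ has divisor $\partial(\chi(\mu)-\chi(0))$. Since $\partial$ is injective on divisors of degree zero, the generalized eigenspaces of $O$ give the decomposition. ∎

## 2. Diagrammatics: the algebra $A_k$

### 2.1. Circle diagrams and surgery

A *cup diagram* on the points $1,2,3,\dots$ consists of finitely many cups and of rays, without crossings. An arc may carry one dot if it can be joined to the left wall without crossing other arcs.

An *orientation* is a sequence $\xi$ of signs, written $\wedge=+1$ and $\vee=-1$. The signs are opposite at the ends of an undotted cup and equal at the ends of a dotted cup. Undotted rays carry $\vee$ and dotted rays carry $\wedge$. The orientation with $\wedge$ at all right ends of cups identifies cup diagrams with sequences having finitely many $\wedge$'s.

Putting the mirror image of $\mu$ on top of $\lambda$ gives a circle diagram $\lambda\mu$. We also consider stacks of two circle diagrams and their surgeries. Such a diagram $Z$ is *nuclear* if it has a non-propagating line. Let $\mathrm{Or}(Z)$ be its set of orientations.

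Put $M(Z)=0$ if $Z$ is nuclear or not orientable. Otherwise $M(Z)$ is generated by commuting elements $X_a$ of square zero, one for each point. The relations are $X_a=-X_b$ along undotted cups and caps, $X_a=X_b$ along dotted ones and along vertical segments, and $X_a=0$ on lines.

To multiply $M(\lambda\mu)$ and $M(\mu\nu)$, stack the diagrams and join the middle rays. Then replace the middle cup-cap pairs $(i,j)$, $i<j$, by vertical segments, in order of decreasing $j$. Pairs of dots are deleted. Each of these surgeries acts as follows:

- a *merge* of a circle with another component sends $X_a$ to $X_a$;
- a *split* multiplies by $(-1)^i(X_j-X_i)$ for an undotted pair, and by $(-1)^i(X_j+X_i)$ for a dotted pair;
- a surgery between two different lines gives zero.

Let $\Lambda_k$ be the set of diagrams with $k$ cups and an even number of dots, and put $A_k=\bigoplus_{\lambda,\mu\in\Lambda_k}M(\lambda\mu)$. These are the rules of [ES3, Section 6] modulo the nuclear ideal of [ES1].

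Give a monomial $f\in M(\lambda\mu)$ the degree $2\deg f+k-\#\{\text{circles}\}$. Then $A_k$ is graded in degrees $0,\dots,2k$, and its degree zero part is spanned by the idempotents.

Two operations respect the multiplication and change the parity of the number of dots:

- $\lambda\mapsto B\lambda$ changes the dot on the arc at $1$, sends $X_1$ to $-X_1$, and fixes the other $X_a$;
- $\lambda\mapsto\lambda'$ changes the dot on the first ray and fixes all $X_a$.

So the diagrams with an odd number of dots also give $A_k$. We let $\tau$ be the composite of the two operations.

### 2.2. Surgery as a pointwise product

Let $R$ be a local domain with residue field $\Bbbk$, and let $t\neq0$ lie in its maximal ideal $\mathfrak m$. Let $\mathrm{Pol}(Z)$ be the $R$-algebra of functions on $\mathrm{Or}(Z)$ generated by the $x_a(\xi)=\xi_at$. For orientable $Z$ it is the tensor product of one copy of $R[x]/(x^2-t^2)$ for each circle. Hence $\mathrm{Pol}(Z)\otimes\Bbbk=M(Z)$ if $Z$ is not nuclear.

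Put $u_a=2(-1)^{a+1}x_a$ at position $a$. This extends to a function along the diagram which is constant on undotted arcs and changes sign at dots. For a circle $C$, let $u_C$ be its value at a rightmost point.

Colour the regions alternately black and white, with white at the wall. A circle is *black* if the region just inside it is black, that is, if its rightmost position is even. Define
$$g(Z)=\prod_{C\text{ black}}u_C^{-1},\qquad H(\lambda,\mu)=\frac{g(\lambda\mu)}{g(\lambda\lambda)}\,\mathrm{Pol}(\lambda\mu).$$
Elements of $H(\lambda,\mu)$ are extended by zero to all sequences.

**Proposition 2.1.** *Suppose that $\lambda\mu$, $\mu\nu$ and $\lambda\nu$ are not nuclear. Then the pointwise product maps $H(\lambda,\mu)\times H(\mu,\nu)$ to $H(\lambda,\nu)$. Modulo $\mathfrak m$ it is the surgery product.*

*Proof.* We begin with a planar observation. Join the dots to the wall by disjoint *seams* which run leftwards and avoid the diagram. The order of the surgeries makes this possible at each stage.

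The points of a circle $C$ which can be reached from the far right, without meeting $C$ or its seams, form one undotted arc. This arc contains all rightmost points, so $u=u_C$ on it.

Suppose that a circle $C_2$ is joined to another component $C_1$ by an arc avoiding the diagram and the seams. Suppose also that $C_1$ is a line or extends at least as far right as $C_2$. Following the arc and then $C_1$ leads to the far right. Therefore:

$(*)$ At the end of the arc on $C_2$ we have $u=u_{C_2}$, and $C_2$ is black exactly if the arc lies in a white region.

Write $\bar\imath\in\{0,1\}$ for the parity of $i$. Then $g(\mu\mu)^{-1}=\prod u_j^{\bar\imath}$, taken over the cups $(i,j)$ of $\mu$. On the polynomial factors, the pointwise product is thus a composite of one map for each surgery $Z\to Z'$. This map restricts to $\mathrm{Or}(Z)\cap\mathrm{Or}(Z')$, multiplies by
$$c=u_j^{\bar\imath}\,g(Z)/g(Z'),$$
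and extends by zero. If some stage is not orientable, both products vanish. So assume that all stages are orientable.

*Merge.* Here $\mathrm{Or}(Z')\subset\mathrm{Or}(Z)$. Apply $(*)$ to an arc from the cap to the cup, to the right of any dots. It lies in a white region exactly if $i$ is odd. The merged component contributes the same factor to $g$ as $C_1$. Hence $c=1$.

*Split.* Here $\mathrm{Or}(Z)$ is the subset of $\mathrm{Or}(Z')$ on which $x_i=\mp x_j$, with the upper sign for an undotted pair. Apply $(*)$ in $Z'$ to an arc joining the new segments. For a dotted pair, keep the two dots for the moment and start the arc between them. The arc lies in a white region exactly if $i$ is even, and $u=u_j$ at both ends. Hence $c=u_j$, whose extension by zero is $(-1)^i(x_j\mp x_i)$.

*Two lines.* Here $c=u_j^{\bar\imath}$, which is $1$ or $\pm2t$. Consider the black regions cut out by the lines alone, on a large finite set of points. Their number falls by one if $i$ is odd and rises by one if $i$ is even. It is the same at the beginning and at the end. So if this case occurs at all, it occurs with $i$ odd, and the product vanishes modulo $t$. ∎

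## 3. The deformed Kauffman category

### 3.1. Configurations

Let $W$ be $\Bbbk$ in characteristic zero, and the ring of Witt vectors of $\Bbbk$ otherwise. Put $R=W[[h,t]]$, and let $\mathbb K$ be an algebraic closure of its fraction field. Let $v^{1/2}$ be $1+h$ times a lift of $q^{1/2}$, where $q^{1/2}=1$ if $q=1$.

From now on $[x]=(v^x-v^{-x})/(v-v^{-1})$. Define $v^\omega\in1+tR$ by $[\omega]=t$. For integers $a,b$, the element $[a+b\omega]$ is a unit exactly if $a\notin e\mathbb Z$. Moreover $[2\omega]$ is a unit times $t$.

Let $\mathcal K$ be the additive Karoubi envelope of the $R$-linear category of framed tangles, modulo
$$c-c^{-1}=(v-v^{-1})(1-\mathrm{cup}\circ\mathrm{cap}),\qquad \mathrm{twist}=v^{\delta-1-2\omega},\qquad \mathrm{loop}=1+[\delta-1-2\omega],$$
where $c$ is the crossing. Its morphism spaces are free of finite rank [Mo], so it is a Krull–Schmidt category.

By (F1) there is a monoidal functor $\Phi:\mathcal K\to\mathcal F$. We write $V$ also for the generator of $\mathcal K$. The operator $y$ and the functors $\theta_i$ are defined in $\mathcal K$ as before, using the deformed twist, and $\Phi$ respects them.

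Over $\mathbb K$ the category is semisimple, with simple objects labelled by partitions $\gamma$ [We], [BB]. We let $c$ act by $-v^{-1}$ on the object labelled $(2)$. Encode $\gamma$ by the *configuration* of particles
$$S=\{\gamma_l-l+1-\delta/2:\ l\ge1\},$$
and write $X_S$ for the simple object.

The object $X_S\otimes V$ is the sum of the $X_{S'}$ obtained by one *step*, which moves a particle to an empty neighbouring place. On this summand $y$ acts by $v^{\kappa}[\kappa]$. Here $\kappa=s+\frac12+\omega$ for the step $s\to s+1$, and $\kappa$ is the negative of this for the reverse step. The letter of the step is the value of $\kappa$ at $\omega=0$.

Label a vertex $p>0$ by $\times$, $\circ$, $\wedge$ or $\vee$ according as $S$ contains both of $\pm p$, neither, only $p$, or only $-p$. Label $0$ by $\Diamond$ if $0\in S$, and by $\circ$ otherwise. A step with letter $i$ moves a particle from the vertex $|i-\frac12|$ to the vertex $|i+\frac12|$.

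Let $T$ be the largest vertex $<e/2$. If $e=\infty$, let $T$ be any large vertex; everything below is compatible with increasing it. We call vertices $\le T$ and letters $|i|\le T-\frac12$ *small*. A configuration is small if all vertices $>T$ are labelled $\vee$.

A step from a small configuration has a letter of absolute value at most $T+\frac12$. So it is congruent to a small letter modulo $e$ only if it equals that letter.

We assume that there are at least $m+n$ small vertices, since otherwise Theorem B is empty. A *word* is a composite of functors $\theta_i$ with small letters. Let $\mathcal D$ consist of the summands of sums of words applied to $\mathbf 1$. The *constituents* of an object are its simple summands over $\mathbb K$. For objects of $\mathcal D$ they are all small.

A word determines the core of its constituents, so $\mathcal D=\bigoplus_\Gamma\mathcal D_\Gamma$ by cores. Lemma 1.2 gives
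$$\Phi\mathcal D_\Gamma\subset\mathcal F_{\chi(\Gamma)},\qquad \chi(\Gamma)=\sum_{p\text{ cross}}(\!(p)\!)-\sum_{p\text{ nought}}(\!(p)\!).\tag{3.1}$$

**Lemma 3.1.**

1. *An indecomposable object of $\mathcal D$ has a unique constituent of largest size $|\gamma|$. It has multiplicity one and determines the object. Consequently every object is determined by its constituents.*
2. *For each core $\Gamma$ there is an object $L_\Gamma$ whose only constituent has $\vee$ at all non-zero free vertices.*
3. *For a free vertex $p>0$, the function $x_p=\xi_pt$ on constituents is an endomorphism of every object of $\mathcal D_\Gamma$.*

*Proof.* (1) Let $d$ be minimal such that the object is a summand of $V^{\otimes d}$. Its idempotent has non-zero primitive image in the Hecke algebra quotient of $\operatorname{End}(V^{\otimes d})$. The resulting projective module determines the object, and its Specht constituents are the constituents of size $d$. Small partitions have hook lengths $\le2T<e$, so their Schur elements are units. The projective module is therefore a single Specht module.

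(2) This configuration is the unique one of least size with core $\Gamma$. Apply (1) to a summand of the word given by one of its standard tableaux.

(3) On the summand $\theta_i$, the operator $y$ has the eigenvalues $v^{i\pm\omega}[i\pm\omega]$. They differ by a unit times $t$, so an $R$-affine function of $y$ has the eigenvalues $\pm t$. This sign records the direction of the step. The label at $p$ is determined by the direction of the last step involving $p$, and is constant if there is no such step. ∎

### 3.2. The seminormal form

Choose a basis vector of $\operatorname{Hom}(X_{S'},X_S\otimes V)$ for each step. Then morphisms between words have matrix coefficients indexed by paths of configurations.

For a set of paths with given cores, let $\mathrm{Pol}$ be the $R$-algebra of functions generated by the $x_p$ of all configurations on the path. It is a complete local ring, and it acts by Lemma 3.1(3). We write $f\approx f'$ if $f$ is a unit of $\mathrm{Pol}$ times $f'$.

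Wenzl's dimension formula [We], [BB], written as Weyl's formula in type C, says that $\dim X_S$ is a constant times
$$\prod_{s}\frac{v^{s+\omega}+v^{-s-\omega}}{\prod_{a=1}^{T+s}[a]\,\prod_{a=1}^{T-s}[a-2\omega]}\ \prod_{s>s'}[s-s'][s+s'+2\omega].\tag{3.2}$$
Here $s,s'$ run through $S\cap[-T,T]$.

Fix $\mathbf i=\sqrt{-1}$ and a square root $\langle2\omega\rangle$ of $[2\omega]$. For $x=a+b\omega$ with $0<a<e$, choose square roots $\langle x\rangle\in R$ of $[x]$ whose residues depend only on $a$. Put $\langle-x\rangle=\mathbf i\langle x\rangle$. Choose square roots of $v^{s+\omega}+v^{-s-\omega}$ whose residues depend only on $|s|$.

Let $\Delta(S)$ be the resulting square root of (3.2). Ratios of these elements do not change when $T$ is increased. Let $\ell(S)$ be the number of pairs $s>s'$ in (3.2) with $s+s'<0$.

**Lemma 3.2.** *On configurations with a fixed core,*
$$\Delta(S)\approx\langle2\omega\rangle^{\#\times}\,\mathbf i^{\ell(S)}.\tag{3.3}$$
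*The basis vectors can be chosen such that:*

1. *the cup and the cap have coefficient $\Delta(S')/\Delta(S)$ on the path $S,S',S$;*
2. *for $\bigl||i|-|j|\bigr|\ge2$, the crossing induces an isomorphism $\theta_i\theta_j\cong\theta_j\theta_i$ on $\mathcal D$ which exchanges the two steps of each path with coefficient $\approx1$.*

*Proof.* For a particle $\pm p$ put $\hat p=p\pm\omega$, with $\hat0=\omega$. Two particles at vertices $p<p'$ contribute $\langle\hat p'-\hat p\rangle\langle\hat p'+\hat p\rangle$, with an extra factor $\mathbf i$ exactly if the outer particle is negative. The two particles of a cross contribute $\langle2p\rangle\langle2\omega\rangle$.

Both $[\xi_p\omega]$ and $v^{\xi_p\omega}$ are affine in $x_p$. Hence $[\hat p'\pm\hat p]$ is a unit of $\mathrm{Pol}$, and by Hensel's lemma so is its chosen square root. The one-particle factors for $p$ and $-p$ are units which agree modulo $t$. This proves (3.3).

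Put $\psi(x)=\langle x+1\rangle\langle x-1\rangle/[x]$, an even function. For steps which add a box, choose the vectors so that the Hecke algebras act in Young's orthogonal form. Exchanging two such steps, with values $\kappa_1,\kappa_2$, then has coefficient $\psi(\kappa_1-\kappa_2)$.

The cup and cap coefficients on $S,S',S$ have product $\dim X_{S'}/\dim X_S$. By the zigzag relation they are inverse to the cap and cup coefficients on $S',S,S'$. So (1) is achieved by scaling the vectors of the steps which remove a box.

Consider the exchange of a path $S_0,S_1,S_2$ with the path $S_0,S_1',S_2$, as in (2). The elements $c$ and $c^{-1}$ have the same coefficient here. The relation
$$(\mathrm{cap}\otimes1)(1\otimes c)=(1\otimes\mathrm{cap})(c^{-1}\otimes1)$$
rotates this square, and so replaces one $\kappa$ by its negative. By (1) and (3.2) it multiplies the coefficient by
$$\frac{\Delta(S_0)\Delta(S_2)}{\Delta(S_1)\Delta(S_1')}=\frac{\psi(\kappa_1+\kappa_2)}{\psi(\kappa_1-\kappa_2)}.$$
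Every square is a rotation of one which adds two boxes. The coefficient is therefore always $\psi(\kappa_1-\kappa_2)\approx1$. The composite of the exchanges in the two directions is a unit of $\mathrm{Pol}$, so they are isomorphisms. ∎

When using (3.3), note that for a fixed core $\ell(S)$ is a constant plus the sum, over the vertices labelled $\vee$, of the number of particles at smaller vertices.

## 4. Diagrammatics: cups, caps and dots as functors

### 4.1. The functors

A step which exchanges a non-zero free vertex with a neighbouring non-zero core vertex is a *shift*. By (3.3) its cup and cap compose to a unit of $\mathrm{Pol}$, so shifts are equivalences. We may therefore assume that $\Gamma$ is *standard*: its core symbols lie to the left of all non-zero free vertices. Number its small free vertices $1,\dots,N$.

Assume first that there is no $\Diamond$. Let $D_j$ be the functor $\theta_i$ which *closes* the free vertices $j,j+1$, replacing them by $\times\circ$. Let $U_j$ be its adjoint. On constituents, $D_j$ kills those with $\xi_j=\xi_{j+1}$, and $U_j$ creates $\vee\wedge$ and $\wedge\vee$. We keep the numbering when some pairs are closed.

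Next we define a self-adjoint functor $B$ which changes $\xi_1$.

- For odd $r$, shift the first free vertex to $\frac12$, apply $\theta_0$, and shift back.
- For even $r$, shift it to the vertex $1$, apply $\theta_{1/2}\theta_{-1/2}$, and shift back. By (3.3) the cup and cap split the identity off this word. Let $B$ be the complement, which is spanned by the paths that change $\xi_1$.

The case with $\Diamond$ is treated afterwards. Proposition 4.3 for cores without $\Diamond$ shows that their categories split by the parity of the number of $\wedge$'s.

Take two copies of $\mathcal D_\Gamma$. Give $\Diamond$ a label $\xi_1$ such that the number of $\wedge$'s is even in one copy and odd in the other. Let $B$ exchange the copies, and let $U_j,D_j$ for $j\ge2$ preserve $\xi_1$. For $D_1$, shift the second free vertex next to $\Diamond$ and apply $\theta_{1/2}$, which produces $\circ\times$. Then project to the parity corresponding to $\xi_1\ne\xi_2$. Let $U_1$ be the adjoint. On constituents these functors act as before.

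**Lemma 4.1.** *After rescaling the path bases, the following hold.*

1. *Put $x=x_{j+1}$. There are morphisms $\mathrm{id}\to D_jU_j$ with coefficients $x^{-\bar\jmath}$ and $x^{1-\bar\jmath}$, and they give $\mathrm{id}\oplus\mathrm{id}\cong D_jU_j$.*
2. *There are isomorphisms $\mathrm{id}\cong D_jU_{j\pm1}D_{j\pm1}U_j$ and $\mathrm{id}\cong B^2$ with coefficients $\approx1$.*
3. *The functors $U_j,D_j$ commute with $U_l,D_l$ for $|j-l|\ge2$, and with $B$ for $j\ge2$, by isomorphisms with coefficients $\approx1$.*

*Proof.* By (3.3), the ratio of $\Delta$ on the open and on the closed configuration is $\approx\varphi_j$. Here $\varphi_j$ depends only on $\xi_{j+1}$ and takes the two values $\langle2\omega\rangle^{-1}$ and $\pm\mathbf i\langle2\omega\rangle^{-1}$. So $\varphi_j^2\approx x^{-1}$.

Multiply the basis vector of a $D_j$-step by $\varphi_j^{-1}$ for odd $j$ and by $\varphi_j$ for even $j$. Up to $\approx$, the adjunction maps then have the following coefficients.

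| $\mathrm{id}\to D_jU_j$ | $D_jU_j\to\mathrm{id}$ | $\mathrm{id}\to U_jD_j$ | $U_jD_j\to\mathrm{id}$ |
|---|---|---|---|
| $x^{-\bar\jmath}$ | $x^{\bar\jmath-1}$ | $x^{1-\bar\jmath}$ | $x^{\bar\jmath}$ |

Units can be removed using the action of $\mathrm{Pol}$. The first two maps and their multiples by $x$ then have the pairing matrix
$$\Bigl(\sum_{x=\pm t}x^{a+b-1}\Bigr)_{a,b=0,1}=\begin{pmatrix}0&2\\2&0\end{pmatrix}.$$
So $\mathrm{id}\oplus\mathrm{id}$ is a summand of $D_jU_j$. The complement has no constituents, which proves (1).

In (2) there is exactly one path over each constituent. The composites of adjunction maps in both directions have coefficients $\approx1$. For the first isomorphism this follows from the table. For $B$ it follows from (3.3), since an even number of particles precedes the first free vertex; with $\Diamond$ it is trivial. Hence the longer functor is a summand of the identity with the same constituents.

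Part (3) follows from Lemma 3.2(2). The rescaling factors on the two sides agree. ∎

### 4.2. Morphism spaces

Fix $k\le N/2$. Let $\Gamma_k$ arise from $\Gamma$ by closing $(1,2),\dots,(2k-1,2k)$. Put $L=L_{\Gamma_k}$ and $\mathbf U=U_1U_3\cdots U_{2k-1}$, with adjoint $\mathbf D$. Put $E_j=U_jD_j$.

Draw $U_j$ as a cup, $D_j$ as a cap, and $B$ as a dot on the first strand. For a monomial $w$ in $B$ and the $E_j$, this gives a picture $Z$ of $\mathbf Dw\mathbf U$. Its orientations are the paths from the constituent of $L$ to itself. So $\operatorname{Hom}(L,\mathbf Dw\mathbf UL)$ is a module of functions on $\mathrm{Or}(Z)$.

**Proposition 4.2.** *If $Z$ is orientable and not nuclear, then $\mathbf Dw\mathbf UL$ is a sum of copies of $L$, and*
$$\operatorname{Hom}(L,\mathbf Dw\mathbf UL)=g(Z)\,\mathrm{Pol}(Z).$$
*If $Z$ is nuclear, then $\mathbf Dw\mathbf UL$ is a summand of a word applied to an object with more crosses than $\Gamma_k$.*

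*Proof.* The first assertion is preserved, in both directions, by the moves of Lemma 4.1. Moves (2) and (3) preserve the circles and their colours. Move (1) adds a circle, which is black exactly if $j$ is odd, and replaces the module $H$ of functions by $x^{-\bar\jmath}(H\oplus xH)$. The assertion holds for the identity functor.

Consider the relations
$$E_j^2=E_j,\qquad E_jE_{j\pm1}E_j=E_j,\qquad B^2=1,\qquad E_1BE_1=0,$$
together with the commutations in Lemma 4.1(3). They present the blob algebra with blob $(1+B)/2$. By its diagram basis theorem [MS], [Gr], a monomial is zero exactly if its picture has a circle with an odd number of dots. Two other monomials are equal exactly if their pictures agree after deleting circles and pairs of dots. Since the relations are those of a monoid with zero, equal non-zero monomials are connected by the moves.

Put $E=E_1E_3\cdots E_{2k-1}\cong\mathbf{UD}$. Moves connect $\mathbf Dw\mathbf U$ with $\mathbf DEwE\mathbf U$.

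In the first case $EwE=E$ in the monoid, and $\mathbf DE\mathbf U$ is connected with the identity. In the nuclear case, either the object is zero, or the picture of $EwE$ has more than $k$ caps. Then it factors through $EE_{2k+1}$, which passes through $\Gamma_{k+1}$. ∎

Let $\lambda$ have $k$ cups, with all cups and dots on the points $1,\dots,N$. Choose $w_\lambda$ such that the picture of $w_\lambda\mathbf U$ is $\lambda$, without circles.

If $N>2k$, take $\lambda$ on top and the caps $(2,3),\dots,(2k,2k+1)$ at the bottom. If $N=2k>0$, omit the last cap, and join $1$ and $2k$ to the ends of the last outer cup of $\lambda$.

Put $Q(\lambda)=w_\lambda\mathbf UL$. Its constituents are the orientations of $\lambda$, each occurring once. So morphisms between such objects are functions on common orientations, and they compose pointwise.

**Proposition 4.3.** *If $\lambda,\mu$ have $k$ cups and $\lambda\mu$ is not nuclear, then*
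$$\operatorname{Hom}(Q(\lambda),Q(\mu))=H(\lambda,\mu)$$
*for any choices of $w_\lambda,w_\mu$. As $k$ and $\lambda$ vary, the $Q(\lambda)$ are precisely the indecomposable objects of $\mathcal D_\Gamma$ (of its two copies, if there is a $\Diamond$).*

*Proof.* Adjunction identifies the morphism space with $\operatorname{Hom}(L,\mathbf Dw_\lambda^*w_\mu\mathbf UL)$, where $w_\lambda^*$ is the reversed monomial. On functions it multiplies by the coefficient $h_\lambda$ of the unit of adjunction. By Proposition 4.2 the morphism space is $h_\lambda^{-1}g(\lambda\mu)\mathrm{Pol}(\lambda\mu)$.

For $\mu=\lambda$ this is a ring with $1$, of the form $f\,\mathrm{Pol}$ with $f$ nowhere zero. From $f^2\in f\,\mathrm{Pol}$ and $1\in f\,\mathrm{Pol}$ we get $f\approx1$. Thus $h_\lambda\approx g(\lambda\lambda)$, which proves the formula.

In particular $\operatorname{End}Q(\lambda)$ is local. The largest constituent of $Q(\lambda)$ is the sequence $\lambda$, and every small configuration with core $\Gamma$ arises in this way. Now apply Lemma 3.1(1). ∎

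## 5. Typical modules

A core is *typical* if it has $n$ crosses.

**Lemma 5.1.** *If $\Gamma$ has more than $n$ crosses, then $\Phi\mathcal D_\Gamma=0$. The character of $\Phi Q$ depends only on the constituents of $Q$, and not on $(\Bbbk,q)$.*

*Proof.* The positive part of $\chi(\mu)$ has degree at most $2n$, so the first claim follows from (3.1).

By (F1), $\Phi$ lifts to a functor to free weight-graded $R/(t)$-modules. The character of a word applied to $\mathbf 1$ is therefore that of a simultaneous generalized eigenspace of fixed matrices over $\mathbb Q(v^{1/2})$. The word of a standard tableau has its shape as its unique largest constituent, with multiplicity one. Induction on size proves the second claim. ∎

For $q=1$ and a small vertex $T'$, let $\mathcal F^{T'}$ consist of the modules whose weights satisfy
$$|\mu_{\delta_j}|\le T'+\delta/2,\qquad|\mu_{\varepsilon_i}|\le T'+1-\delta/2\qquad\text{for all }i,j.$$

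**Lemma 5.2.** *The functors $\theta_i$ with $|i|\le T'-\frac12$ preserve $\mathcal F^{T'}$.*

*Proof.* A weight vector of $M\otimes V$ which exceeds the upper bound for $\delta_1$ has second factor of weight $\delta_1$. Only the Cartan part of $\Omega$ acts on it, so $y$ acts by $T'+\frac12$. For $\varepsilon_1$ we get $-T'-\frac12$. Neither is congruent to $i$ modulo $e$. Weyl group symmetry gives the other bounds. ∎

Let $\Gamma_*$ have noughts at the $m$ vertices below $r/2$ and crosses at the next $n$ vertices. Put $L_*=L_{\Gamma_*}$. Its constituent is the partition $((r-1)^n)$. Put $L_*'=BL_*$ if $\Gamma_*$ has a small free vertex.

**Lemma 5.3.**

1. *Let $e=\infty$ and let $\Gamma$ be typical with all crosses $\ge r/2$. Then $\mathcal F_{\chi(\Gamma)}$ is semisimple, and its simple objects differ at most by $\mathrm{sgn}$.*
2. *For $q=1$, the category $\mathcal F^T\cap\mathcal F_{\chi(\Gamma_*)}$ is semisimple.*
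3. *$\Phi L_*$ is simple and $\operatorname{Hom}(\Phi L_*,\Phi L_*')=0$. If $r$ is even or $e=\infty$, then $\Phi L'_*\cong\mathrm{sgn}\otimes\Phi L_*$.*

*Proof.* Let $\Gamma$ be typical with all crosses $\ge r/2$, and let $\mu$ be a highest weight with $\chi(\mu)=\chi(\Gamma)$. Up to sign and modulo $e$, the $b_j$ are the crosses and the $a_i$ are the noughts. Since $\mu_{\delta_j}\geq0$ implies $b_j>-r/2$, we obtain:

$(**)$ If $\mu_{\delta_j}\ge0$ and $b_j\le T$ for all $j$, then the $b_j$ are the crosses themselves.

In (1), Lemma 1.1 and $(**)$ determine $\mu$ up to $\sigma$.

In (2), they determine the $b_j$, and we may assume $a_1\ge0$. All $b_j+a_1$ are non-zero in $\Bbbk$. By (F3), $\mu+n\varepsilon_1-\sum_j\delta_j$ is then a weight, so $a_1\le T$. Dominance now determines the $a_i$.

Distinct weights $\mu$ and $\sigma\mu$ are incomparable. So in both cases every non-zero vector of one of these weights generates a simple module for the connected supergroup, and these submodules exhaust the module. Averaging over $\sigma$ proves (1) and (2).

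For (3), put $d=n(r-1)$ and $\mu_*=(r-1)\sum_j\delta_j$. By Lemma 5.1 the character of $\Phi L_*\subset V^{\otimes d}$ can be computed in the classical case. Lemma 5.2, with $T'=r/2+n-1$, bounds its $\delta_j$-coordinates by $r-1<e$. Caps kill the $\mu_*$-weight space of $V^{\otimes d}$. Schur–Weyl duality for $\mathrm{GL}(n)$ therefore shows that $\mu_*$ has multiplicity one in $\Phi L_*$.

Let $\mu$ be the highest weight of a composition factor. By Lemma 1.1 and $(**)$, $\sum_j\mu_{\delta_j}=d$. This forces $\mu=\mu_*$, so $\Phi L_*$ is simple. The action of $\sigma$ on its highest weight line shows that it is not isomorphic to $\mathrm{sgn}\otimes\Phi L_*$.

Let $r$ be odd. Then $\sigma$ acts on $\Phi L_*$ and $\Phi L_*'$ by opposite signs. Adjunction and $B^2\cong\mathrm{id}$ give $\operatorname{End}(\Phi L_*')=\Bbbk$. For $e=\infty$ we conclude by (1).

Let $r$ be even. The self-adjoint word $\tilde B=\mathrm{id}\oplus B$ sends both $L_*$ and $L_*'$ to $L_*\oplus L_*'$. It passes through a typical core with $\Diamond$. Simple modules for that core have $a_m\neq0$, so they are induced from $\mathcal F'$ and are fixed by $\mathrm{sgn}$. Hence $\mathrm{sgn}\otimes\Phi L_*$ is a composition factor of $\Phi L_*'$.

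The isomorphism $\operatorname{Hom}(\tilde B\Phi L_*,\Phi L_*')\cong\operatorname{Hom}(\Phi L_*,\tilde B\Phi L_*')$ gives $\operatorname{End}(\Phi L_*')=\Bbbk$. By (1), $\Phi L'_*$ is simple in the classical case. Lemma 5.1 then gives $\dim\Phi L_*'=\dim\Phi L_*$ in all cases, which finishes the proof. ∎

Let $\mathcal T\subset\mathcal D$ consist of the summands of sums of words applied to $L_*$.

**Proposition 5.4.**

1. *$\Phi$ is surjective on $\operatorname{Hom}(Q,Y)$ for $Q\in\mathcal T$ and $Y\in\mathcal D$.*
2. *The objects of $\Phi\mathcal T$ are projective and injective in $\mathcal F$ if $e=\infty$, and in $\mathcal F^T$ if $q=1$.*
3. *For typical $\Gamma$ we have $L_\Gamma\in\mathcal T$, and $\Phi L_\Gamma$ is simple.*
4. *If $Q(\lambda)\in\mathcal T$, then its numbers of crosses and cups add up to at least $n$.*

*Proof.* (1) By adjunction and (3.1), we may assume that $Q=L_*$ and that $Y$ is indecomposable with core $\Gamma_*$. If its diagram has a cup, then $\Phi Y=0$ by Lemma 5.1. Otherwise $Y$ is $L_*$ or $L_*'$, and Lemma 5.3(3) applies.

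(2) This holds for $L_*$ by Lemma 5.3. It is preserved by the exact biadjoint functors $\theta_i$, using Lemma 5.2.

(3) We can pass from $\Gamma_*$ to $\Gamma$ by a word $w$ built from shifts, from squares $\theta_i^2$ exchanging neighbouring $\times$ and $\circ$, and from $\theta_{-1/2}$ creating $\Diamond$. Comparing constituents, $wL_*$ is a non-zero sum of copies of $L_\Gamma$. The adjoint word $w^*$ sends $L_\Gamma$ to a non-zero sum of copies of $L_*$, together with copies of $L_*'$ if $\Gamma$ has a $\Diamond$. So $\Phi L_\Gamma\ne0$, and its endomorphism ring is $\Bbbk$ by (1).

Let $M\subset\Phi L_\Gamma$ be simple. Then $w^*M$ is semisimple by Lemma 5.3(3), and $\operatorname{Hom}(w^*M,\Phi L_*)\ne0$. Hence $\operatorname{Hom}(w\Phi L_*,M)\ne0$. This gives an endomorphism of $\Phi L_\Gamma$ with image $M$, so $M=\Phi L_\Gamma$.

(4) The object $L$ from which $Q(\lambda)$ is built lies in $\mathcal T$, by Proposition 4.2. So it is a summand of some $L_*\otimes V^{\otimes d}$. Taking the partial trace of its idempotent gives $\dim L\in R\cdot\dim L_*$. By (3.2), this ratio is a unit times $t^{\#\times(L)-n}$. ∎

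## 6. The main theorems

### 6.1. Proof of Theorem B

Let $\Gamma$ have $n-k$ crosses. Using shifts, assume that it is standard. Then $\Gamma_k$ is typical, so $Q(\lambda)\in\mathcal T$ for all $\lambda$ with $k$ cups. Put $P(\lambda)=\Phi Q(\lambda)$.

By Proposition 5.4(1), $\operatorname{Hom}_{\mathcal F}(P(\lambda),P(\mu))$ is $\operatorname{Hom}(Q(\lambda),Q(\mu))$ modulo the kernel of $\Phi$. This kernel is a tensor ideal, so it is respected by the adjunction isomorphism with $\operatorname{Hom}(L,Y)$, where $Y=\mathbf Dw_\lambda^*w_\mu\mathbf UL$. There are three cases.

- If $\lambda\mu$ is not orientable, the morphism space is zero.
- If $\lambda\mu$ is nuclear, then $\Phi Y=0$ by Proposition 4.2 and Lemma 5.1.
- Otherwise $Y$ is a sum of copies of $L$. Since $\Phi L\ne0$, the kernel is $\mathfrak m\operatorname{Hom}(L,Y)$.

Propositions 4.3 and 2.1 now give (2), with maps composed from left to right. The grading of $A_k$ shows that the $P(\lambda)$ are indecomposable and pairwise non-isomorphic. Lemma 5.1 and Proposition 5.4 give the rest of (1) and the first assertion of (3).

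For the last assertion take a classical typical highest weight with $a_1=T$, $b_1=p-T$ and all other entries small. Here $p-T$ is the first vertex $>p/2$. Perform the $mn$ odd reflections at the roots $\delta_j-\varepsilon_i$.

In characteristic zero each of them lowers the highest weight. In characteristic $p$ at least one does not, by (F3), because $a_1+b_1=p$. So the two simple modules have different characters, and (1) fails. ∎

### 6.2. Proof of Theorem A

Let $M\in\mathcal F$ be simple. Choose a typical core $\Gamma$ whose crosses lie very far to the right of its noughts. The product of highest weight vectors in $M\otimes\Phi L_\Gamma$ has a dominant weight whose $b_j$ exceed $r/2$ and all $|a_i|$. So it belongs to a core $\Gamma^+$ as in Lemma 5.3(1).

Consequently some $M\otimes V^{\otimes d}$ has $\Phi L_{\Gamma^+}$ or $\mathrm{sgn}\otimes\Phi L_{\Gamma^+}$ as a summand. Both are summands of objects of $\Phi\mathcal T$, by Lemma 5.3(3) and Proposition 5.4(3). By adjunction $M$ is a quotient of an object of $\Phi\mathcal T$.

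By Proposition 5.4(4) and Lemma 5.1, such an object is a sum of modules $P(\lambda)$. So these are all the indecomposable projectives, and Theorem B gives the algebra.

The algebra $A_k$ is indecomposable. Indeed its Cartan matrix does not depend on $\Bbbk$, and for odd $r$ a classical core has exactly two blocks [GS], [ES1]. This gives the blocks.

It remains to compare the characters of the heads $L(\lambda)$. The product of the $x_j$ over the right ends of the cups is an endomorphism of $P(\lambda)$ of degree $2k$. It is killed by the radical of $A_k$, so its image is $L(\lambda)$.

This endomorphism lifts to the $R/(t)$-lattice of Lemma 5.1. By the induction in that lemma, the generic fibre of the lattice is the module $P(\lambda)$ for the transcendental parameter $v$. Ranks can only drop under specialization, so
$$\operatorname{ch}L(\lambda)\le\operatorname{ch}L(\lambda)_{\mathrm{generic}} .$$
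The characters of the projectives and the Cartan matrices agree, which forces equality. The generic characters do not depend on $(\Bbbk,q)$. ∎

### 6.3. Proof of Theorem C

The $P(\lambda)$ restrict to a family of projective generators of $\mathcal F'$, and
$$\operatorname{Hom}_{\mathcal F'}(M,M')=\operatorname{Hom}_{\mathcal F}(M,M')\oplus\operatorname{Hom}_{\mathcal F}(\mathrm{sgn}\otimes M,M').$$
So we must determine the action of $\mathrm{sgn}\otimes-$. For a typical core with $\Diamond$ it fixes the unique simple module, and the claim is clear.

In all other cases $\Gamma_k$ has no $\Diamond$. Let $L'$ be the object obtained from $L$ by changing the first free label. Applying the word in the proof of Proposition 5.4(3) to Lemma 5.3(3) gives an isomorphism $\iota:\mathrm{sgn}\otimes\Phi L\to\Phi L'$.

Call a pair of morphisms $f:w_1L\to w_2L$ and $f':w_1L'\to w_2L'$ *compatible* if $\iota$ intertwines $\mathrm{sgn}\otimes\Phi f$ with $\Phi f'$. Pairs given by the same cups, caps, crossings or operators $y$ are compatible. So is the pair $(x_p,x_p)$, by the proof of Lemma 3.1(3) and because $\Phi(t)=0$. Compatibility is preserved by composition and inversion.

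If $\Gamma$ has no $\Diamond$, it follows that
$$\mathrm{sgn}\otimes P(\lambda)\cong\Phi(w_\lambda\mathbf UL')\cong P(\lambda').\tag{6.1}$$
So $\mathrm{sgn}$ exchanges the two blocks, and the theorem follows in this case.

Let $\Gamma$ have a $\Diamond$. By the case just treated, the parity projections in the definition of $D_1$ are compatible too. Hence (6.1) still holds.

For its second isomorphism write $L'\cong\mathbf Dw_0\mathbf UL$, where $w_0=BE_2E_4\cdots E_{2k}$. Then $w_\lambda\mathbf UL'$ is $Q(\lambda')$ for another choice of monomial. We identify the two choices by the constant function $1$, using Proposition 4.3.

The units in Lemma 4.1 are the same polynomials for $L$ and for $L'$. The proof of Proposition 4.2 therefore shows that the pair $(g(Z),g(Z))$ is compatible. The units of adjunction are also compatible, so the two ratios $h_\lambda/g(\lambda\lambda)$ agree modulo $\mathfrak m$. Consequently $\mathrm{sgn}\otimes-$ induces the map $M(\lambda\mu)\to M(\lambda'\mu')$ which fixes all $X_a$.

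The functor $B$ only exchanges the two copies of $\mathcal D_\Gamma$. Thus the isomorphisms (6.1), read in $\mathcal F'$, form an invertible operator $I$ on $\bigoplus_{\lambda\in\Lambda_k}P(\lambda)$ which acts on $A_k$ by $\tau$.

Its square is a central unit which commutes with $I$. Since $A_k$ is indecomposable, $I^2$ is a scalar times a unipotent element. It therefore has a square root which is a polynomial in $I^2$. Dividing by it gives $I^2=1$, and the endomorphism algebra in $\mathcal F'$ is $A_k\rtimes\langle\tau\rangle$. ∎

### 6.4. Proof of Corollary D

We show that $\Phi$ is full on $\mathcal D_\Gamma$ by descending induction on the number of crosses. Lemma 5.1 starts the induction. If one of two indecomposable objects has a cup, adjunction moves the question to a core with more crosses.

There remain $L_\Gamma$ and, if there is no $\Diamond$, the object $BL_\Gamma$. Let $\Gamma$ have $n-k$ crosses. The constituent of each of these objects orients exactly one diagram with $k$ cups, and the two diagrams differ. By Proposition 5.4(1) and Theorem A, each image has at most one composition factor, and the two images share none. So $\Phi$ is full on these objects as well. ∎

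## References

[BB] A. Beliakova, C. Blanchet, *Skein construction of idempotents in Birman–Murakami–Wenzl algebras*, Math. Ann. 321 (2001).

[BS] J. Brundan, C. Stroppel, *Highest weight categories arising from Khovanov's diagram algebra IV*, J. Eur. Math. Soc. 14 (2012).

[CH] J. Comes, T. Heidersdorf, *Thick ideals in Deligne's category $\mathrm{Rep}(O_\delta)$*, J. Algebra 480 (2017).

[ES1] M. Ehrig, C. Stroppel, *On the category of finite-dimensional representations of $\mathrm{OSp}(r|2n)$: Part I*, arXiv:1607.04034.

[ES2] M. Ehrig, C. Stroppel, *Deligne categories and representations of $\mathrm{OSp}(r|2n)$*, preprint, 2021.

[ES3] M. Ehrig, C. Stroppel, *Diagrammatic description for the categories of perverse sheaves on isotropic Grassmannians*, Selecta Math. 22 (2016).

[Ge] N. Geer, *Etingof–Kazhdan quantization of Lie superbialgebras*, Adv. Math. 207 (2006).

[Gr] R. M. Green, *Generalized Temperley–Lieb algebras and decorated tangles*, J. Knot Theory Ramifications 7 (1998).

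[GS] C. Gruson, V. Serganova, *Cohomology of generalized supergrassmannians and character formulae for basic classical Lie superalgebras*, Proc. London Math. Soc. 101 (2010).

[He] I. Heckenberger, *Lusztig isomorphisms for Drinfel'd doubles of bosonizations of Nichols algebras of diagonal type*, J. Algebra 323 (2010).

[HM] J. Hu, A. Mathas, *Seminormal forms and cyclotomic quiver Hecke algebras of type A*, Math. Ann. 364 (2016).

[HNS] T. Heidersdorf, J. Nehme, C. Stroppel, *Khovanov algebras of type B and tensor powers of the natural OSp-representation*, arXiv:2405.11981.

[HT] K. Hong, A. Tsymbaliuk, *Orthosymplectic R-matrices*, arXiv:2408.16720.

[HW] T. Heidersdorf, H. Wenzl, *Generalized negligible morphisms and their tensor ideals*, Selecta Math. 28 (2022).

[Le] E. S. Lee, *An endomorphism of the Khovanov invariant*, Adv. Math. 197 (2005).

[Li] G. Li, *A KLR grading of the Brauer algebras*, preprint, 2014.

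[LR] R. Leduc, A. Ram, *A ribbon Hopf algebra approach to the irreducible representations of centralizer algebras*, Adv. Math. 125 (1997).

[LZ] G. I. Lehrer, R. B. Zhang, *The first fundamental theorem of invariant theory for the orthosymplectic supergroup*, arXiv:1401.7395.

[LZZ] G. I. Lehrer, H. Zhang, R. B. Zhang, *First fundamental theorems of invariant theory for quantum supergroups*, arXiv:1602.04885.

[Mi] B. Mills, *Isotropic meta Kazhdan–Lusztig combinatorics II*, arXiv:2605.23072.

[Mo] H. R. Morton, *A basis for the Birman–Wenzl algebra*, arXiv:1012.3116.

[MS] P. Martin, H. Saleur, *The blob algebra and the periodic Temperley–Lieb algebra*, Lett. Math. Phys. 30 (1994).

[Na] M. Nazarov, *Young's orthogonal form for Brauer's centralizer algebra*, J. Algebra 182 (1996).

[ShW] B. Shu, W. Wang, *Modular representations of the ortho-symplectic supergroups*, Proc. London Math. Soc. 96 (2008).

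[SW] A. Savage, B. Webster, *Bubbles in the affine Brauer and Kauffman categories*, arXiv:2408.07000.

[We] H. Wenzl, *Quantum groups and subfactors of type B, C, and D*, Comm. Math. Phys. 133 (1990).

[Ya] H. Yamane, *Quantized enveloping algebras associated with simple Lie superalgebras and their universal R-matrices*, Publ. RIMS 30 (1994).
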